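\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\dS}{\mathrm{dS}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Rigidity of Complex Extremal Surfaces under the\\
Kontsevich--Segal--Witten Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holographic timelike entanglement entropy is computed by complex extremal
surfaces. Guo has proposed to fix their contours by requiring that they lie on
a bulk cycle obeying the Kontsevich--Segal--Witten (KSW) criterion, and has
tested this on cycles determined by a single complex curve. Here we remove that
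ansatz. In a real-analytic background of bulk dimension $d+1\ge3$, we prove that
a KSW cycle with a real AdS boundary is exactly real near that boundary. No
symmetry is assumed. Reality propagates across timelike hypersurfaces, so a
regular cycle contains the whole Poincar\'e patch or black-brane exterior. It
follows that the imaginary part of the entropy is constant along a family of
admissible surfaces. For timelike strips in the vacuum, the obstruction known
perturbatively in $\AdS_4$ holds exactly for every $d\ge3$, odd or even, and
survives when all coordinates are complexified. For hyperbolic regions in AdS
and spherical regions in dS, we prove that the three-piece contour is unique in
every dimension, even if the contour may wind freely and vary across the family.
\end{abstract}

\tableofcontents

\section{Introduction}

In holography, the entanglement entropy of a spatial region is given by the area
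of a codimension-two extremal surface \cite{RT,HRT}. For a region extended in
time the entropy becomes complex \cite{Doi1,Doi2}, and Heller, Ori and Serantes
proposed that it is computed by an extremal surface in the complexified bulk
\cite{HOS}. Complex surfaces play a similar role in dS/CFT
\cite{Narayan,Anastasiou}. Their area is a contour integral and is unchanged by
deformations of the contour. The area therefore does not tell us which part of
the complexified bulk the surface probes.

A candidate answer comes from the criterion of Kontsevich and Segal \cite{KS},
which extends an idea of Louko and Sorkin \cite{LS} and was applied to gravity
by Witten \cite{Witten}. A complex metric is allowable if the action of every
real $p$-form has positive real part. Equivalently,
$g=\sum_a\Lambda_a(e^a)^2$ in some real coframe, with
\begin{equation}
 \Theta[g]=\sum_a|\Arg\Lambda_a|<\pi .
 \label{eq:theta}
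\end{equation}
Lorentzian metrics are limits of allowable ones and have $\Theta=\pi$.

Guo \cite{Guo} proposed to sweep out a bulk cycle with a family of extremal
surfaces and to impose $\Theta\le\pi$ on its metric. In that construction one
surface parameter follows a complex curve, the same for the whole family, and
all other parameters stay real. Among piecewise monotonic curves in a strip of
the complex plane, the criterion was found to select a three-piece contour in
$\AdS_3$, in $\dS_3$ and for hyperbolic regions in $\AdS_4$. For timelike strips
in $\AdS_4$, a near-boundary power series showed that it fails. The $\AdS_3$
contour has since been used in the presence of a gravitational anomaly
\cite{Lim}.

Three questions were left open in \cite{Guo}. Is the strip obstruction only an
effect of complexifying a single parameter? What happens to strips in other
dimensions, in particular for even $d$, where there is no local obstruction? Do
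new contours appear when the restrictions on the curve are lifted?

We answer these questions. Our main result, in Section~\ref{sec:rigid}, is a
unique continuation theorem for KSW cycles that makes no reference to a family
of surfaces. Section~\ref{sec:im} turns it into a condition on the boundary
entropy. Section~\ref{sec:hyp} extends the contour selection to all dimensions,
and Section~\ref{sec:strip} treats strips. The longer proofs are in the
appendices.

Several earlier observations are close to ours. Maldacena, Maloney and McPeak
showed that a radial contour for the Schwarzschild double cone violates the
criterion if it approaches the real axis at both ends \cite[App.~B]{MMM}. This
is a one-parameter precursor of our rigidity statement. Visser related
acceptable complex metrics to variants of the weak energy condition
\cite{Visser}. The sign that distinguishes the two ways of approaching a
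Lorentzian metric is discussed in \cite{Witten,CIM}. Bounding the slope of a
complex contour is a standard use of the criterion \cite{HJK,Guo}. Finally,
propagation across timelike hypersurfaces is familiar from Holmgren's theorem
and the timelike tube theorem \cite{SW}. In our case it follows from the KSW
inequalities, with no field equation.

\section{A universal real region in asymptotically AdS backgrounds}
\label{sec:rigid}

Let $\mathcal M$ be a real-analytic Lorentzian spacetime of dimension
$d+1\ge3$, and let $G$ be the holomorphic extension of its metric to a
complexification $\mathcal M_{\mathbb C}$. We set the curvature radius to one.
A \emph{cycle} is a $C^1$ submanifold $\Sigma\subset\mathcal M_{\mathbb C}$ of
real dimension $d+1$, and $g$ is the pullback of $G$. We call $\Sigma$ a
\emph{KSW cycle} if $g$ is nondegenerate and there is a continuous branch of
$\sqrt g=\sqrt{\det g}$ such that
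\begin{equation}
 \Rea\bigl(\sqrt g\,\langle F,F\rangle_g\bigr)\ge0
 \quad\text{for every real $p$-form $F$},\qquad 0\le p\le d+1 .
 \label{eq:K}
\end{equation}
These are the Kontsevich--Segal inequalities with equality permitted. Continuity
of $\sqrt g$ means that one $i\epsilon$ prescription is used throughout. It is
also required in \cite[App.~B]{Guo}, and it holds for any nondegenerate,
locally uniform limit of allowable metrics.

Near the conformal boundary we take $G=\bar G/z^2$, where $\bar G$ is real
analytic and Lorentzian up to the timelike hypersurface $z=0$. Let $O$ be an
open part of the real boundary. We say that $\Sigma$ has a \emph{real boundary
along $O$} if it extends to a $C^{1,\alpha}$ manifold with edge $O$, for some
$0<\alpha\le1$, and the inward derivative of $z$ along $\Sigma$ is real and
positive on $O$. The last requirement is the positive real cutoff of
\cite{Guo}. The power-series contours used there all define real boundaries.

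\begin{theorem}\label{thm:local}
Let $\Sigma$ be a KSW cycle.
\begin{itemize}
\item[(a)] If $\Sigma$ contains, or ends on, an open piece $H$ of a
real-analytic timelike hypersurface of $\mathcal M$, then $\Sigma$ is contained
in $\mathcal M$ near $H$.
\item[(b)] If $\Sigma$ has a real boundary along $O$, then $\Sigma$ coincides
with $\mathcal M$ near $O$.
\end{itemize}
\end{theorem}

Part (a) includes a real cutoff surface at finite $z$. The proof is given in
Appendix~\ref{app:rigid}, and its idea is as follows. Write the cycle as
$X^A=x^A+iv^A(x)$, with $v=0$ at $z=0$. Terms quadratic in $\partial v$ are
real, so $\Ima g$ equals $2\partial_{(A}v_{B)}$ up to terms controlled by $v$
itself. The criterion thus gives \emph{linear} differential inequalities for
$v$. Those along nearly null directions bound all components of $v$ in terms of
the normal component $v_z$. One more inequality, which corresponds to a stress
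tensor with tension along $z$, limits the growth of $v_z$. Together they give
\begin{equation}
 \mathcal N(z_2)\le(z_2/z_1)^k\,\mathcal N(z_1),\qquad 0<z_1<z_2,
 \label{eq:gronwall}
\end{equation}
where $\mathcal N(z)$ is an $L^1$ norm of $v$ on a slice of constant $z$. The
exponent $k$ is smaller than the order to which $v$ vanishes, so $v=0$.

Neither the causal character of $H$ nor the bound on the dimension can be
dropped. In Minkowski space take $t\to t-i\varepsilon(t)$, with
$\varepsilon'\ge0$ and $\varepsilon=0$ for $t\le0$. This KSW cycle leaves the
real section across a spacelike hypersurface. The same deformation of a null
coordinate leaves it across a null hypersurface. In $\AdS_2$, the shift
$r\to r+i\varepsilon$ of $-r^2\dd t^2+\dd r^2/r^2$, with constant
$\varepsilon$, gives a nonreal KSW cycle with a real boundary.

The local statement can be iterated. Consider the planar backgrounds
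\begin{equation}
 \dd s^2=\frac1{z^2}\Bigl(-f(z)\dd t^2+\frac{\dd z^2}{f(z)}
 +\dd x^2+\dd\bm y_{d-2}^2\Bigr),
 \label{eq:planar}
\end{equation}
where $f(0)=1$ and $f$ is real analytic and positive for $0\le z<z_h$. Let
$\mathcal E$ be the real region $0\le z<z_h$. It is the exterior of a black
brane, or the Poincar\'e patch when $f=1$ and $z_h=\infty$.

\begin{theorem}\label{thm:global}
Let $\Sigma$ be a KSW cycle with a real boundary along all of
$\mathbb R^{1,d-1}$. Suppose that, in some complex neighborhood $\mathcal U$ of
$\mathcal E$, it is a relatively closed $C^1$ submanifold with no other edge.
Then $\mathcal E$ is a connected component of $\Sigma\cap\mathcal U$.
\end{theorem}

A contour that starts at the boundary and lies on such a cycle is therefore real
throughout $\mathcal E$, whatever the shape or causal character of the boundary
region. This accounts for two patterns in the examples of \cite{Guo}. Spacelike
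regions select the real section, and the outer pieces of the timelike contours
are real.

\section{The imaginary part of the entropy}
\label{sec:im}

A \emph{contour} is a real $(d-1)$-dimensional integration cycle $\Gamma$ in a
complex extremal surface. Any of the intrinsic coordinates may be complex on
it. We call $\Gamma$ \emph{admissible} if it lies on a KSW cycle with a real
boundary near the spacelike entangling surface on which $\Gamma$ is anchored.

Let $\Gamma_a$ be a smooth family of admissible contours on a common cycle,
labeled by a real parameter $a$, with compact entangling surfaces. Cut them off
at a small real $z=\epsilon$. Since the surfaces are extremal, the first
variation of the area is a boundary term,
\begin{equation}
 \frac{\dd\mathcal A}{\dd a}=\int_{\partial\Gamma_a}G(\partial_aX,\nu),
\end{equation}
where $\nu$ is the unit conormal. By Theorem~\ref{thm:local}, the contours are
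real near the cutoff, where they are also spacelike. The measure, $\nu$ and
$\partial_aX$ are then all real. For $S=\mathcal A/4G_N$ we conclude that
\begin{equation}
 \frac{\dd}{\dd a}\,\Ima S=0 .
 \label{eq:imS}
\end{equation}
This necessary condition can be tested on the boundary entropy, without
constructing any bulk cycle. The $\AdS_3$ value $\Ima S=\pi c/6$ \cite{Doi2}
satisfies it.

For strips the condition can be stated for a single surface. Take a strip with
edges at $(t,x)=\pm(t_0,x_0)$ in the background \eqref{eq:planar}, and set
$n=d-1$. An extremal surface invariant under translations of $\bm y$ has
conserved momenta $E,P\in\mathbb C$ and obeys
\begin{equation}
 \frac{\dd t}{\dd z}=\frac{E\,z^n}{f\sqrt{f+(E^2-fP^2)z^{2n}}},\qquad
 \frac{\dd x}{\dd z}=\frac{P\,z^n}{\sqrt{f+(E^2-fP^2)z^{2n}}} .
 \label{eq:eom}
\end{equation}
Near an edge, $(t-t_0,x-x_0)=(E,P)\,z^d/d+O(z^{d+1})$. An admissible contour
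contains real points with $z\to0^+$. Hence
\begin{equation}
 \text{$E$ and $P$ are real on every admissible strip surface.}
 \label{eq:realEP}
\end{equation}
Since $\dd\mathcal A=\pm2V_\perp(P\,\dd x_0-E\,\dd t_0)$, with $V_\perp$ the
transverse volume, this gives \eqref{eq:imS} even if each strip is assigned its
own cycle.

As an application, take $f=1-z^d/z_h^d$ and $P=0$. The turning point satisfies
$E^2=-f(z_*)/z_*^{2n}$. On the vacuum-connected branch of \cite{HOS}, $z_*$
tends to zero along the imaginary direction as $t_0\to0$. For odd $d$ the phase
of $E^2$ then tends to $\pi$, so all sufficiently narrow strips on this branch
are inadmissible. As long as $E$ depends analytically on $t_0$, $\Ima E$ has
only isolated zeros, and the branch is inadmissible at all other widths.

\section{Hyperbolic surfaces and their dS counterpart in any dimension}
\label{sec:hyp}

Theorem~\ref{thm:global} stops at the horizon, and it does not apply to the
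spacelike boundary of dS. To fix a complete contour we return to cycles swept
out by a family of surfaces.

In Poincar\'e $\AdS_{d+1}$ consider the surfaces $t_0x=x_0t$,
$t^2-x^2-\bm y^2-z^2=\rho^2$, where $\rho^2=t_0^2-x_0^2>0$. They are totally
geodesic and hence extremal. Put $z=\rho\sinh\mu$ and
$(t,x,\bm y)=\rho\cosh\mu\,\hat n$, with $\hat n$ on the unit hyperboloid
$H_{d-1}$. With $\xi=\log\rho$ and $R=\coth^2\mu=-\sinh^2\chi$, the metric is the
case $\sigma=+1$ of
\begin{equation}
\begin{aligned}
 \dd s^2&=\sigma\bigl(\dd\chi^2+\cosh^2\chi\,\dd\xi^2\bigr)
 -\sinh^2\chi\,\dd\ell_{d-1}^2\\
 &=\sigma\Bigl(\frac{\dd R^2}{4R(R-1)}+(1-R)\dd\xi^2\Bigr)
 +R\,\dd\ell_{d-1}^2 ,
\end{aligned}
\label{eq:family}
\end{equation}
where $\dd\ell^2_{d-1}$ is the metric of $H_{d-1}$. For $\sigma=-1$, with the
unit sphere in place of $H_{d-1}$, it is $\dS_{d+1}$ with static radius
$\sqrt R$. The surfaces then lie at fixed $\xi$ on a great $S^{d-2}$ and are
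anchored on round spheres at future infinity. In both cases the ends of the
contour are
\begin{equation}
 \chi\to\pm\bigl(\infty+\tfrac{i\pi}2\sigma\bigr).
 \label{eq:ends}
\end{equation}
For $\AdS_3$, $\AdS_4$ and $\dS_3$ these are the family metrics of \cite{Guo}.

We let $\chi=\chi(u;\xi,\hat n)$ depend on all the real coordinates. For each
$(\xi,\hat n)$ the curve $u\mapsto\chi$ is locally injective and piecewise
$C^1$, with nonzero velocity and finitely many corners. Away from the corners
$\chi$ is $C^1$ in all variables. The curve need not be monotonic and may go
anywhere in the complex plane.

Family metrics degenerate at some points. We therefore impose only the
\emph{pointwise bound}: wherever $g$ is defined and nondegenerate, it is a limit
of allowable metrics. This includes $\Theta\le\pi$ and implies \eqref{eq:K} for
some sign of $\sqrt g$. When $R\notin\mathbb R$ that sign is unique. A corner
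with $R\notin\mathbb R$ is a \emph{fold} if $\sqrt g/\partial_u\chi$ changes sign
there, so that the two sides do not share a holomorphic volume form.

\begin{theorem}\label{thm:contour}
Let $d\ge2$ and $\sigma=\pm1$. A cycle of this kind, with ends \eqref{eq:ends}
and without folds, satisfies the pointwise bound if and only if every curve
$u\mapsto\chi$ is a reparametrization of
\begin{equation}
 -\infty-\tfrac{i\pi}2\sigma\;\longrightarrow\;-\tfrac{i\pi}2\sigma
 \;\longrightarrow\;\tfrac{i\pi}2\sigma\;\longrightarrow\;
 +\infty+\tfrac{i\pi}2\sigma ,
 \label{eq:three}
\end{equation}
where the arrows denote straight segments.
\end{theorem}

The proof is in Appendix~\ref{app:contour}. In $\AdS_3$, \eqref{eq:three} is the
contour of \cite{HOS,Guo}.

Folds have to be excluded, and this proviso is also needed in the uniqueness
statement of \cite{Guo}. In $\AdS_3$ the pointwise bound was shown there to read
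\[
 \Bigl|\frac{\Ima\chi'}{\Rea\chi'}\Bigr|\le
 \Bigl|\frac{\sin(2\Ima\chi)}{\sinh(2\Rea\chi)}\Bigr| .
\]
For small $\delta>0$, the piecewise monotonic detour
$i(\frac\pi4-\delta)\to\delta+\frac{i\pi}4\to i(\frac\pi4+\delta)$ satisfies it.
The middle vertex of this detour is a fold.

\section{Strips and the obstruction in every dimension}
\label{sec:strip}

Set $f=1$ and $(t_0,x_0)=\rho(\cosh\beta,\sinh\beta)$. A surface joining the two
edges has $(E,P)=p(\cosh\beta,\sinh\beta)$. The analytic continuation of the
connected spacelike surface is \cite{HOS,Guo}
\begin{equation}
 (t,x,z)=\frac{\rho}{c_d}\,(\lambda\cosh\beta,\;\lambda\sinh\beta,\;q),\qquad
 \lambda=c_d-(-i)^d\int_0^q\frac{v^n\,\dd v}{\sqrt{1+(-1)^dv^{2n}}},
 \label{eq:strip}
\end{equation}
where $c_d=\int_0^1v^n(1-v^{2n})^{-1/2}\dd v$. In the notation of \cite{Guo},
$q=i\zeta$. The edges are at $(\lambda,q)=(\pm c_d,0)$, and
\begin{equation}
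 p^2=(-1)^d(c_d/\rho)^{2n}.
 \label{eq:p}
\end{equation}
Guo's cycle is obtained by choosing a curve $q(u)$ and keeping
$\rho,\beta,\bm y$ real. With $\xi=\log\rho$ and $R=\lambda^2/q^2$, completing
the square gives its metric as
\begin{equation}
 \dd s^2=\frac{\dd R^2}{4R(R-1)}
 +(1-R)\Bigl(\dd\xi+\tfrac12\dd\log(q^2-\lambda^2)\Bigr)^2
 +R\,\dd\beta^2+\frac{c_d^2}{\rho^2q^2}\,\dd\bm y^2 .
 \label{eq:stripmetric}
\end{equation}

\begin{theorem}\label{thm:strip}
Consider a timelike strip in Poincar\'e $\AdS_{d+1}$ with $d\ge3$.
\begin{itemize}
\item[(a)] For odd $d$, the surface \eqref{eq:strip} has no admissible contour,
even in an arbitrarily small neighborhood of a point of an edge.
\item[(b)] For every $d$, no translation-invariant extremal surface contains a
path that joins the two edges and lies on a cycle satisfying the hypotheses of
Theorem~\ref{thm:global}.
\item[(c)] For every $d$, the metric \eqref{eq:stripmetric} violates the
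pointwise bound for each regular piecewise $C^1$ curve with finitely many
corners that joins $(c_d,0)$ to $(-c_d,0)$, with $\Arg q\to0$ at both ends and
$q\ne0$ in between. The curve may fold, and it may pass through branch points,
degenerate points and $q=\infty$.
\end{itemize}
\end{theorem}

Part (a) follows from \eqref{eq:realEP}, because \eqref{eq:p} makes $p$
imaginary for odd $d$. It was noted in \cite{HOS} that these surfaces have no
real branch at the boundary. Theorem~\ref{thm:local} shows that the criterion
requires one.

For part (b), $p$ is real by \eqref{eq:realEP}. The real Poincar\'e patch is
closed in the complex Poincar\'e chart, and it is open in $\Sigma$ by
Theorem~\ref{thm:global}. A path in that chart which lies on $\Sigma$ and starts
at an edge therefore stays real, with $z\ge0$. There $1+p^2z^{2n}>0$, so the path
never changes sheet in \eqref{eq:eom}, and it can return to $z=0$ only at the
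edge where it began. In $d=2$ the geodesic escapes this conclusion by crossing
$z=\infty$. For $d\ge3$ that is not a point of the surface: the sectional
curvature of the induced metric in a $(z,y)$ plane is
\begin{equation}
 -1+(d-2)\,p^2z^{2n},
\end{equation}
which diverges as $z\to\infty$ unless $p=0$. If $p=0$, then $t$ and $x$ are
constant and the surface does not join the edges.

Parts (a) and (b) allow $\bm y$ to be complex and assume no symmetry of the
cycle. Part (c) is confined to the ansatz of \cite{Guo}, but it needs neither a
continuous $\sqrt g$ nor a smooth cycle. It is proved in
Appendix~\ref{app:strip}. For odd $d$ the failure occurs at the boundary. For
even $d$ it is global: the transverse directions confine $q$ to a sector, and
the monodromy available in that sector cannot carry one edge to the other. In
particular, the real $\AdS_5$ branch found in \cite{Guo} has no allowable
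completion in that ansatz.

\section{Discussion}

Table~\ref{tab} compares our results with those of \cite{Guo}. A real Lorentzian
boundary leaves a KSW cycle no freedom outside the horizon. Complex extremal
surfaces are thus compatible with the criterion only if they begin as real
surfaces, and the imaginary part of their area is then insensitive to
deformations of the region.

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\hline
Setting & Ref.~\cite{Guo} & This paper\\
\hline
General cycle, real AdS boundary & not treated & real up to the horizon\\
Hyperbolic family in AdS & three pieces, $d=2,3$ & three pieces, all $d$\\
Spherical family in dS & three pieces, $d=2$ & three pieces, all $d$\\
Vacuum strip, odd $d$ & fails for $d=3$ (series) & fails locally\\
Vacuum strip, even $d\ge4$ & open & fails globally\\
Black-brane strip & not treated & $E,P$ must be real\\
\hline
\end{tabular}
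\caption{Consequences of the KSW criterion. Strips are timelike.}
\label{tab}
\end{table}

These results do not affect the analytically continued value of the strip
entropy. They show that its surface does not lie on a regular KSW cycle of the
undeformed background. If that value comes from a replica saddle, then either
the saddle violates the criterion, or its limit at replica number one and zero
regulator is not such a cycle containing the surface.

Some cases remain open. We assumed a real-analytic Lorentzian background, so
backreacted replica geometries are not covered. Behind a horizon our general
theorem gives no constraint. The middle piece of \eqref{eq:three} is shown to be
unique only among cycles of the form \eqref{eq:family}, and we have not decided
whether black-brane surfaces with real momenta are admissible.

\appendix

\section{KSW allowability at a point}

\subsection{Removing a complex shift}

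\begin{lemma}\label{lem:shift}
Let $g=\Lambda_0(e^0+A)^2+\sum_{a\ge1}\Lambda_a(e^a)^2$ be nondegenerate, where
$e^0,e^1,\dots$ is a real coframe and $A$ is a complex combination of the $e^a$
with $a\ge1$. Suppose that \eqref{eq:K} holds. Then either all $\Lambda_a$ are
real, or none is negative, $\sum_a|\Arg\Lambda_a|\le\pi$, and $\sqrt g$ is the
product of the principal roots $\Lambda_a^{1/2}$.
\end{lemma}

\begin{proof}
We have $\det g=\prod_a\Lambda_a$. Put $N_I=\sqrt g\prod_{a\in I}\Lambda_a^{-1}$.
If $0\notin I$, then \eqref{eq:K} with $F=\bigwedge_{a\in I}e^a$ gives
$\Rea N_I\ge0$. Since $N_IN_{I^c}=1$, the same holds for every $I$.

If some $\Lambda_a$ is negative, then for $a\notin I$ the numbers $N_I$ and
$N_{I\cup\{a\}}$ differ by a negative factor. All $N_I$ are then imaginary, and
so all the $\Lambda$'s are real.

Otherwise $\theta_a=\Arg\Lambda_a$ obeys $|\theta_a|<\pi$. As
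$|\Arg N_I|\le\pi/2$, adding one index at a time gives
$\Arg N_I=\Arg\sqrt g-\sum_{a\in I}\theta_a$, with no multiple of $2\pi$.
Comparing $I=\{a:\theta_a>0\}$ with $I=\{a:\theta_a<0\}$ yields
$\sum|\theta_a|\le\pi$. The full index set has $N_I=1/\sqrt g$, which yields
$\Arg\sqrt g=\frac12\sum\theta_a$.
\end{proof}

\subsection{Tangent spaces containing a real timelike hyperplane}

\begin{lemma}\label{lem:tangent}
Let $V$ be a real $(d+1)$-plane in complexified Minkowski space that contains
the real timelike hyperplane $z=0$. If the metric on $V$ is nondegenerate and
satisfies \eqref{eq:K}, then $V$ is real Minkowski space.
\end{lemma}

\begin{proof}
Let $\partial_u=a^\mu\partial_\mu+c\,\partial_z$ complete a basis of $V$. Then
\[
 g=\eta_{\mu\nu}(\dd x^\mu+a^\mu\dd u)(\dd x^\nu+a^\nu\dd u)+c^2\dd u^2,
 \qquad \sqrt g=isc,\quad s=\pm1,
\]
with $g^{uu}=c^{-2}$ and $g^{u\mu}=-a^\mu c^{-2}$. Both $\Rea\sqrt g=-s\Ima c$
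and $\Rea(\sqrt g\,g^{uu})=s\Ima c/|c|^2$ are nonnegative, so $c$ is real. The
positive semidefinite matrix $\Rea(\sqrt g\,g^{-1})$ now has vanishing $uu$
entry. Its $u\mu$ entries, $s\Ima a^\mu/c$, must vanish as well.
\end{proof}

\subsection{Metrics close to a Lorentzian metric}

For $g$ near $\eta=\operatorname{diag}(-1,1,\dots,1)$, write
$\sqrt g=is\sqrt{-\det g}$, where the last root is close to $1$ and $s=\pm1$.

\begin{lemma}\label{lem:cone}
Fix an $\eta$-orthonormal frame $e_0,\dots,e_d$, with $e_0$ timelike, and fix
$\gamma>0$. If $g$ is sufficiently close to $\eta$ and satisfies \eqref{eq:K},
then $b=s\Ima g$ obeys
\begin{equation}
 (1+\gamma)\,b(e_0,e_0)\ge\sum_{i=1}^d|b(e_i,e_i)| .
 \label{eq:cone}
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=|g-\eta|$. For $I\subset\{1,\dots,d\}$ put
$e^I=\bigwedge_{i\in I}e^i$ and
$\Phi_I(g)=\sqrt{-\det g}\,\langle e^I,e^I\rangle_g$. This function is
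holomorphic near $\eta$ and real for real $g$. Integrating its derivative from
$\Rea g$ to $g$ gives
\[
 -2s\Ima\Phi_I(g)=b_{00}+\sum_{i\in I}b_{ii}-\sum_{i\notin I}b_{ii}
 +O(\delta|b|).
\]
The left side is nonnegative by \eqref{eq:K}. Choosing $I=\{i:b_{ii}<0\}$, we get
\begin{equation}
 \sum_i|b_{ii}|\le b_{00}+C\delta|b| .
 \label{eq:pre}
\end{equation}
The constant $C$ is uniform over any compact set of orthonormal frames.

It remains to absorb the error. Apply \eqref{eq:pre} in a rotated frame that
diagonalizes the spatial block of $b$. This bounds the whole block by
$b_{00}+C\delta|b|$. In boosted frames, \eqref{eq:pre} gives
$b(w,w)\ge-C\delta|b|$ for $w=e_0\pm e_i/2$, and hence
$|b_{0i}|\le b_{00}+|b_{ii}|/4+C\delta|b|$. Also $b_{00}\ge-C\delta|b|$.
Altogether $|b|\le C_1b_{00}+C_2\delta|b|$ for fixed positive constants, so
$|b|\le2C_1b_{00}$ when $\delta$ is small. Substituting this in \eqref{eq:pre}
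proves \eqref{eq:cone} once $2CC_1\delta\le\gamma$.
\end{proof}

\section{Rigidity of KSW cycles}
\label{app:rigid}

\subsection{The cycle as a graph}

We prove both parts of Theorem~\ref{thm:local} together. Fix a point of $H$ or
$O$. Choose real-analytic coordinates $x^A=(x^0,\dots,x^{d-1},z)$ centered there,
in which the hypersurface is $z=0$ and, up to a positive constant,
\[
 G=z^{-2m}\bar G,\qquad \bar G_{AB}(0)=\eta_{AB}.
\]
Here $m=0$ in case (a) and $m=1$ in case (b).

Positive rescalings of the metric preserve \eqref{eq:K}. In case (b) the real
cutoff gives $z/|z|\to1$ at the edge, so $|z|^2g$ tends to the pullback of
$\bar G$, which is nondegenerate and inherits \eqref{eq:K}. In both cases
Lemma~\ref{lem:tangent} shows that the tangent space of $\Sigma$ is real at every
point of $z=0$.

Each side of $\Sigma$ is therefore locally a graph $X^A=x^A+iv^A(x)$ over a real
half-ball. Reflecting $z$ if necessary in case (a), we take this half-ball to be
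$z\ge0$. Both $v$ and $\partial v$ vanish at $z=0$, so
\begin{equation}
 v=O(z)\quad(m=0),\qquad v=O(z^{1+\alpha})\quad(m=1).
 \label{eq:vanish}
\end{equation}
Below, $o(1)$ denotes a quantity that tends to zero uniformly as the half-ball
shrinks. In particular $z$, $\partial v$ and $v/z$ are $o(1)$.

With $\varphi=\arctan(v^z/z)$, the metric $g$ is a positive multiple of
\[
 \hat g=e^{-2im\varphi}\tilde g,\qquad
 \tilde g_{AB}=\bar G_{CD}(x+iv)\,
 (\delta^C_A+i\partial_Av^C)(\delta^D_B+i\partial_Bv^D).
\]
We have $\hat g=\eta+o(1)$. The sign $s$ of Lemma~\ref{lem:cone} is constant on
the half-ball because $\sqrt g$ is continuous. Define $v_A=s\,\bar G_{AB}(x)v^B$.
Since $\bar G(x+iv)=\bar G(x)+O(|v|)$ and $\bar G(x)$ is real,
\[
 s\Ima\tilde g_{AB}=\partial_Av_B+\partial_Bv_A+O(|v|),\qquad
 \Rea\tilde g_{AB}=\eta_{AB}+o(1).
\]
Also $s\tan2\varphi=2v_z/z+o(1)|v|/z$. It follows that
\begin{equation}
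 B_{AB}:=\frac{s\Ima\hat g_{AB}}{2\cos2m\varphi}
 =\partial_{(A}v_{B)}-m\,\eta_{AB}\frac{v_z}z+o(1)\frac{|v|}z .
 \label{eq:B}
\end{equation}
This is not a linearization: all nonlinear terms are contained in the remainder.

\subsection{Differential inequalities}

Fix $\gamma>0$. Choose $d$ linearly independent constant vectors $l_j$ tangent
to $z=0$, with $\eta(l_j,l_j)=-1-\gamma$. Let $W$ be the set of $2d$ vectors
$w=\partial_z\pm l_j$. They span the tangent space and have
$\eta(w,w)=-\gamma$. Put $v_w=w^Av_A$ and $v_w^-=\max(-v_w,0)$.

Shrink the half-ball so that Lemma~\ref{lem:cone} applies to the coordinate frame
and to one frame with $e_0\propto w$ for each $w\in W$. The latter frames give
$B(w,w)\ge0$. By \eqref{eq:B}, the Lipschitz function $v_w^-$ then satisfies,
almost everywhere,
\begin{equation}
 w^A\partial_Av_w^-\le m\gamma\frac{|v_z|}z+o(1)\frac{|v|}z .
 \label{eq:dust}
\end{equation}
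The coordinate frame gives $B_{zz}-B_{11}\le(1+\gamma)B_{00}$, that is,
\begin{equation}
 \partial_zv_z-\partial_1v_1-(1+\gamma)\partial_0v_0
 \le m(1+\gamma)\frac{|v_z|}z+o(1)\frac{|v|}z .
 \label{eq:tension}
\end{equation}
This step uses a spatial boundary direction $x^1$, and hence $d\ge2$.

\subsection{The growth estimate}

Define the Lipschitz vector field
\[
 J=v_z\,\partial_z-v_1\,\partial_1-(1+\gamma)v_0\,\partial_0
 +\frac1d\sum_{w\in W}v_w^-\,w .
\]
Using $|v_w|=v_w+2v_w^-$ and $\sum_wv_w=2d\,v_z$, we find
\[
 J^z=\frac1{2d}\sum_{w\in W}|v_w|\ge|v_z| .
\]
Since $W$ spans, $J^z$ is a norm of $v$. Thus $|v|$ is bounded by a fixed multiple
of $J^z$, and the tangential part of $J$ has Euclidean length at most $MJ^z$ for
some constant $M$. Adding \eqref{eq:tension} to $1/d$ times the sum of
\eqref{eq:dust} over $W$ gives
\[
 \partial_AJ^A\le\bigl[m(1+3\gamma)+o(1)\bigr]\frac{J^z}z\le\frac kz\,J^z .
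\]
On a small enough half-ball we may take $k=1/2$ for $m=0$. For $m=1$ we choose
$\gamma=\alpha/6$ and may take $k=1+3\alpha/4$.

For small $r_0$ and $0<z<r_0/M$, let
\[
 \mathcal N(z)=\int_{|x|\le r_0-Mz}J^z\,\dd^dx ,
\]
where $|x|$ is the Euclidean norm of $(x^0,\dots,x^{d-1})$. The outward flux of
$J$ through the side of this cone is nonnegative, by the choice of $M$. The
divergence theorem gives
\[
 \mathcal N(z_2)\le\mathcal N(z_1)+\int_{z_1}^{z_2}\frac kz\,\mathcal N(z)\,\dd z,
\]
and Gronwall's inequality yields \eqref{eq:gronwall}. By \eqref{eq:vanish},
$z_1^{-k}\mathcal N(z_1)\to0$ as $z_1\to0$. Hence $\mathcal N=0$, and $v$
vanishes on the cone. This proves Theorem~\ref{thm:local}.

\subsection{Propagation to the horizon}

Let $\Omega$ be the set of points of $\mathcal E$ near which $\Sigma$ coincides
with $\mathcal E$. It is open in $\mathcal E$, and it contains the boundary by
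Theorem~\ref{thm:local}(b). Fix $z_1<z_h$ and define
\[
 h=z+\frac{t^2+x^2+\bm y^2}{D},\qquad K=\{h\le z_1\}\subset\mathcal E .
\]
The set $K$ is compact. On it $\bar G^{-1}(\dd h,\dd h)\ge f-4z_1/(Df)$, which is
positive for a large constant $D$. The level sets of $h$ are then timelike.

Suppose that $K\setminus\Omega$ is nonempty, and let $X_0$ minimize $h$ on this
compact set. Then $X_0$ has $z>0$, and $\Sigma$ contains the real region
$h<h(X_0)$. Being closed, $\Sigma$ also contains the hypersurface $h=h(X_0)$ near
$X_0$. Theorem~\ref{thm:local}(a) gives $X_0\in\Omega$, a contradiction. Hence
$K\subset\Omega$.

Translating $K$ along the boundary and letting $z_1\to z_h$ gives
$\Omega=\mathcal E$. Thus $\mathcal E$ is open in $\Sigma$. Taking $\mathcal U$
inside $\{\Rea z<z_h\}$, as we may, it is also closed in $\Sigma\cap\mathcal U$.
This proves Theorem~\ref{thm:global}.

\section{The contour theorem}
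\label{app:contour}

\subsection{Allowed directions}

Fix $(\xi,\hat n)$ and let a prime denote $\partial_u$. We have
$\dd\chi=\chi'(\dd u+A)$, where $A$ involves only the other coordinates, so
Lemma~\ref{lem:shift} applies with $e^0=\dd u$.

Suppose that $R$ is not real. By complex conjugation we may take $\Ima R>0$. Put
$a_0=\Arg R$ and $a_1=\Arg(R-1)$, so that $0<a_0<a_1<\pi$. Keeping just one
direction of $\dd\ell^2_{d-1}$, the lemma gives
\begin{equation}
 \Bigl|\Arg\frac{\sigma R'^2}{R(R-1)}\Bigr|\le
 \begin{cases}a_1-a_0,&\sigma=+1,\\ \pi-a_0-a_1,&\sigma=-1.\end{cases}
 \label{eq:slope}
\end{equation}
Therefore exactly one of $\pm R'$ has an argument $\psi$ in the range
\begin{equation}
 a_0\le\psi\le a_1\quad(\sigma=+1),\qquad
 a_0+a_1\le\psi\le\pi\quad(\sigma=-1).
\end{equation}
Call that direction of travel \emph{outgoing}. Along an outgoing arc,
\begin{equation}
 (\Ima R)'=|R'|\sin\psi\ge0,\qquad
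 a_0'=\frac{|R'|}{|R|}\sin(\psi-a_0)\ge0 .
 \label{eq:mono}
\end{equation}
An outgoing arc can thus neither return to the real axis nor reach an end with
$\Arg R\to0$.

\subsection{Uniqueness}

Take a maximal interval of $u$ on which $\Ima R>0$. On each $C^1$ piece the
outgoing direction is constant, by continuity. The principal root of
$\sigma R'^2/[4R(R-1)]$ is
\[
 \pm\frac{R'}{2\sqrt\sigma\,\sqrt R\,\sqrt{R-1}},\qquad\sqrt{-1}=i,
\]
with the upper sign exactly when increasing $u$ is outgoing. By
Lemma~\ref{lem:shift}, $\sqrt g$ is this root times a continuous nonzero function
of $R$. The outgoing direction therefore reverses at a corner only if the corner
is a fold. Without folds the whole interval is outgoing for one orientation.
This contradicts \eqref{eq:mono}, because $\Arg R\to0$ at both ends
\eqref{eq:ends}.

Hence $R=-\sinh^2\chi$ is real along the whole curve. The set where this holds
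consists of the imaginary $\chi$ axis and the lines
$\Ima\chi\in\frac\pi2\mathbb Z$. It is a tree. A locally injective path in a tree
is determined by its ends up to reparametrization, so the curve is
\eqref{eq:three}.

Conversely, $R>1$ on the horizontal pieces of \eqref{eq:three}, and $0\le R\le1$
on the vertical piece. Wherever it is nondegenerate, the metric
\eqref{eq:family} is then real with exactly one negative direction, so
$\Theta=\pi$. This proves Theorem~\ref{thm:contour}.

\section{Planar strips in the one-parameter ansatz}
\label{app:strip}

To obtain \eqref{eq:stripmetric}, put $r=\lambda/q$ and $\omega=\dd\log z$. The
$(t,x,z)$ part of the Poincar\'e metric is
$\omega^2-(\dd r+r\omega)^2+r^2\dd\beta^2$, and
\[
 \omega^2-(\dd r+r\omega)^2
 =\frac{\dd r^2}{r^2-1}+(1-r^2)\Bigl(\omega-\frac{r\,\dd r}{1-r^2}\Bigr)^2 .
\]
Now use $\omega=\dd\xi+\dd q/q$ and $R=r^2$. We assume the pointwise bound and
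derive a contradiction.

\subsection{Odd $d$}

Near the end $(c_d,0)$ the curve is $C^1$, with $R'\ne0$ and $\Rea R>1$.
Toward that end $R\to\infty$ and $\Arg R\to0$. Lemma~\ref{lem:shift} applies with
$e^0=\dd\xi$. Dropping the phases of the $\bm y$ directions gives
\eqref{eq:slope} with $\sigma=+1$.

Suppose that $\Ima R>0$ somewhere on this piece; the other sign follows by
conjugation. Follow the curve toward the boundary. It cannot be outgoing, by
\eqref{eq:mono}. Hence $R'=-|R'|e^{i\psi}$ with $0<a_0\le\psi\le a_1<\pi/2$, and
\[
 |R|'=-|R'|\cos(\psi-a_0)<0,\qquad
 a_1'=\frac{|R'|}{|R-1|}\sin(a_1-\psi)\ge0 .
\]
The curve can then reach neither infinity nor the half-line $R>1$, where
$a_1=0$. This is impossible, so $R$ is real near the boundary.

The coefficient $1-R$ is now negative. By Lemma~\ref{lem:shift} all coefficients
are real, including $q^{-2}$. Since $\Arg q\to0$, we have $q>0$, and
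$\lambda=q\sqrt R$ is real. But \eqref{eq:strip} gives
$\lambda=c_d-(-i)^dq^d/d+O(q^{3d-2})$, which is not real for odd $d$ and small
$q>0$.

\subsection{Even $d\ge4$}

Allowability passes to subspaces \cite{KS,Witten}. The restriction of $g$ to any
set of $\bm y$ directions, which is $q^{-2}$ times a positive metric, therefore
satisfies \eqref{eq:K}. A negative definite metric on a two-plane does not, so
$q^2$ is never negative. Lemma~\ref{lem:shift} gives $(d-2)|\Arg q^2|\le\pi$. The
degenerate points are isolated, so this holds along the whole curve by
continuity. Thus $q$ stays in $\mathcal S\cup(-\mathcal S)$, where
\[
 \mathcal S=\Bigl\{|\Arg q|\le\frac{\pi}{2(d-2)}\Bigr\},
\]
and it can change sector only at $q=\infty$.

Let $I(q)=\int_0^qv^n(1+v^{2n})^{-1/2}\dd v$, continued along the curve. By
\eqref{eq:strip}, reaching the second edge requires
\begin{equation}
 |\Rea I|=2c_d\quad\text{at the final point }q=0 .
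 \label{eq:target}
\end{equation}
Put $\vartheta=\pi/(2n)$ and $\kappa=\sin\vartheta\le\frac12$. Because
$\vartheta<\pi/[2(d-2)]<3\vartheta$, the only branch points in $\mathcal S$ are
$e^{\pm i\vartheta}$. Cut $\mathcal S$ along the unit circle from these points to
its sides, and let $I_0$ be the branch of $I$ that is positive on the positive
axis. Integration along rays gives
\[
 I_0(e^{\pm i\vartheta})=e^{\pm i(n+1)\vartheta}c_d
 =c_d(-\kappa\pm i\cos\vartheta).
\]
Changing sheet at either branch point replaces $I_0$ by
$2I_0(e^{\pm i\vartheta})-I_0$. On $Y=\Rea I_0/c_d$, both act as the same
reflection,
\[
 \mathsf A:\;Y\mapsto-2\kappa-Y .
\]

For $|q|>1$ we have $I_0'=(1+q^{-2n})^{-1/2}$. Hence $I_0+I_\infty$ extends to an
odd function of $q$ there, where
\[
 I_\infty=\int_0^\infty\Bigl(1-\frac{v^n}{\sqrt{1+v^{2n}}}\Bigr)\dd v
 =\frac{\Gamma(\frac12+\frac1{2n})\,\Gamma(1-\frac1{2n})}{\sqrt\pi}
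 =\frac{c_d}\kappa .
\]
The last step uses $c_d=\sqrt\pi\,\Gamma(\frac12+\frac1{2n})/\Gamma(\frac1{2n})$
and the reflection formula. Passing through infinity into the opposite sector
thus replaces $I_0(q)$ by $-2I_\infty-I_0(-q)$. This acts as
\[
 \mathsf B:\;Y\mapsto-2/\kappa-Y .
\]
In $-\mathcal S$ the same rules apply with $-q$ as the variable.

The curve begins and ends at $q=0$ in $\mathcal S$. The final value of
$\Rea I/c_d$ is therefore the image of $0$ under a word with an even number of
letters $\mathsf B$. Such words form the group generated by $\mathsf A$ and
$\mathsf{BAB}$, the reflections about $-\kappa$ and $\kappa-2/\kappa$. Hence
\[
 \frac{\Rea I}{c_d}\in\{0,-2\kappa\}
 +4\Bigl(\frac1\kappa-\kappa\Bigr)\mathbb Z .
\]
Since $2\kappa\le1$ and $4(1/\kappa-\kappa)\ge6$, every such value has modulus at
most $1$ or at least $5$. This contradicts \eqref{eq:target} and completes the
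proof of Theorem~\ref{thm:strip}(c). As a check, $d=2$ has $\kappa=1$, and the
reflection $\mathsf A$ then gives exactly \eqref{eq:target}, in agreement with
the existence of the $\AdS_3$ contour.

\end{document}
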